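\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sk}{\mathsf k}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Almost all systems of sets of lengths are incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL(G)$ be the system of sets of lengths of a Krull monoid with finite class group $G$ and prime divisors in all classes. We study inclusions between such systems for groups with the same Davenport constant. For each $k$, and for all but finitely many groups $G$ having a cyclic subgroup of index at most $k$, we prove that $\cL(G)$ neither contains nor is contained in the system of any other group with the same Davenport constant. Hence this holds for almost all finite abelian groups. We also prove that the system of every group of rank two, other than $C_2\oplus C_2$, is maximal. The group of comparison is not assumed to satisfy $\sD=\sD^*$.
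\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $H$ be a Krull monoid whose class group $G$ is finite and has a prime divisor in each class. The nonzero integers of a number field are the model case. The set of lengths of an element of $H$ consists of all $\ell$ for which the element is a product of $\ell$ atoms. The system of all these sets coincides with the system $\cL(G)$ of the monoid of zero-sum sequences over $G$ (\cite[Theorem 3.4.10]{GHK}). It determines the Davenport constant $\sD(G)$, and it is expected to determine the group.

\medskip\noindent
{\bf The Characterization Problem.} If $\cL(G)=\cL(G')$ and $\sD(G)\ge4$, does it follow that $G\cong G'$?

\medskip
The answer is affirmative, among others, for groups of rank at most two (\cite{GS19}) and, by recent work of Zhong \cite{Zh}, for all groups $C_n^r$. Following \cite{GSZ,GS}, one can ask the stronger question in which equality is replaced by inclusion. Let $\Omega_m$ be the family of the systems $\cL(G)$, indexed by the isomorphism classes of finite abelian groups with $\sD(G)=m$. A member $\cL(G)$ is {\it maximal} (resp.\ {\it minimal}) in $\Omega_m$ if every group $G'$ with $\sD(G')=m$ and $\cL(G)\subset\cL(G')$ (resp.\ $\cL(G')\subset\cL(G)$) is isomorphic to $G$. It is {\it incomparable} if it has both properties. Building on \cite{GSZ}, Geroldinger and Schmid proved the following (\cite[Theorem 1.1 and Corollary 1.2]{GS}). Here $\sD^*(G)$ is the standard lower bound for $\sD(G)$.

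\medskip\noindent
{\bf Theorem A.} Let $m\ge4$.
\begin{enumerate}
\item $\cL(C_m)$ is minimal and $\cL(C_2^{m-1})$ is maximal in $\Omega_m$. Both are incomparable if $m\ge7$.
\item If $m\ge5$, then $\cL(C_2^{m-4}\oplus C_4)$ is maximal in $\Omega_m$.
\item If $m$ is odd, then $\cL(C_2\oplus C_{m-1})$ is maximal in $\Omega_m$, and it is minimal among the systems of the groups $G$ with $\sD(G)=\sD^*(G)=m$.
\item For $m\le7$, the only inclusions between members of $\Omega_m$ belonging to non-isomorphic groups are $\cL(C_m)\subsetneq\cL(C_2^{m-1})$ with $m\le6$.
\end{enumerate}

For $m\ge8$, this gives two incomparable members of $\Omega_m$, and we know of no others in the literature. One obstacle is that $\sD(G')$ is unknown for a general group $G'$ and may exceed $\sD^*(G')$. Our main result needs no hypothesis of this kind.

\begin{theorem}\label{main}
For every $k\in\N$ there is $n_0(k)\in\N$ such that the following statements hold for all finite abelian groups $G$ and $G'$.
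\begin{enumerate}
\item If $G$ has rank two and $\sD(G)\ge4$, then $\cL(G)$ is maximal in $\Omega_{\sD(G)}$.
\item Let $\exp(G)\ge n_0(k)$, $|G|\le k\exp(G)$, and $\sD(G')\ge\frac23\sD(G)$. Then $\cL(G')\subset\cL(G)$ if and only if $G'$ is isomorphic to a subgroup of $G$.
\item Let $G$ be non-cyclic, $\exp(G)\ge n_0(k)$, $|G|\le k\exp(G)$, and $\sD(G')\le\sD(G)+k$. Then $\cL(G)\subset\cL(G')$ if and only if $G$ is isomorphic to a subgroup of $G'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}~
\begin{enumerate}
\item Let $k\in\N$. For all but finitely many finite abelian groups $G$ with a cyclic subgroup of index at most $k$, the system $\cL(G)$ is incomparable in $\Omega_{\sD(G)}$.
\item Among the isomorphism classes of abelian groups $G$ of order at most $x$, the proportion of those for which $\cL(G)$ is incomparable in $\Omega_{\sD(G)}$ tends to $1$ as $x\to\infty$.
\end{enumerate}
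\end{corollary}

Thus the first half of Theorem A.3 extends to all groups of rank two with $\sD(G) \ge 4$, and the hypothesis in its second half can be dropped for large $m$. Theorem \ref{main}.1 also implies the characterization of groups of rank two in \cite{GS19}, without using the general classification of minimal zero-sum sequences of maximal length over these groups.

The best possible statement would be that all members of $\Omega_m$ are incomparable for $m\ge7$. It would solve the Characterization Problem, and we neither prove nor disprove it. In particular, we obtain the minimality of $\cL(C_{n_1}\oplus C_{n_2})$ only when $n_2$ is large in terms of $n_1$, and we do not compute $n_0(k)$.

Section \ref{s2} contains background material. The three statements of Theorem \ref{main} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and the corollary at the end of Section \ref{s5}. The first statement rests on a parity argument for products of two atoms. For the other two, we study long sets of lengths modulo a large integer.

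\section{Background on zero-sum sequences and sets of lengths}\label{s2}

For $a,b\in\R$ we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$, and $\tau(n)=n^{o(1)}$ is the number of divisors of $n$. Let $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$. Then $\mathsf r(G)=r$, $\exp(G)=n_r$, and $\sD^*(G)=1+\sum_i(n_i-1)$. Note that $|G|\le2^{\sD^*(G)-1}$. Whenever we write a group as $K\oplus C_n$, it is understood that $\exp(K)\mid n$. If $g\in K\oplus C_n$ has order $n$, then $\langle g\rangle$ has a direct complement isomorphic to $K$.

\medskip\noindent
{\bf Sequences.} A sequence $S$ over $G_0\subset G$ is an element of the free abelian monoid on $G_0$. We write $|S|$, $\sigma(S)$, $\supp(S)$ and $\mathsf v_g(S)$ for its length, sum, support and multiplicities, and $-S$ for the sequence of the negatives of its terms. Its cross number is $\sk(S)=\sum_g\mathsf v_g(S)/\ord(g)$. The set $\Sigma_0(S)$ consists of the sums of all subsequences, including the empty one. The zero-sum sequences over $G_0$ form a monoid $\mathcal B(G_0)$. Its atoms are the minimal zero-sum sequences, and $\sD(G)$ is the largest length of an atom over $G$. The largest length of a zero-sum free sequence is $\sD(G)-1$. An atom $g(-g)$ is called a {\it pair}.

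Given a subgroup $Z$, a {\it block} is a sequence with sum in $Z$. A nonempty block is {\it minimal} if it is not a product of two nonempty blocks. When a sequence is partitioned, its terms are regarded as distinguishable.

\medskip\noindent
{\bf Sets of lengths.} We denote by $\sL(B)$ the set of lengths of $B\in\mathcal B(G)$, and by $\Delta(G_0)$ the set of differences of consecutive elements of the sets $\sL(B)$ with $B\in\mathcal B(G_0)$. If $\Delta(G_0)$ is empty, then $G_0$ is {\it half-factorial}. Otherwise $\min\Delta(G_0)=\gcd\Delta(G_0)$. Let $\Delta^*(G)$ be the set of all these minima, and $\Delta^\circ(G)$ the set of all their positive divisors.

\begin{proposition}\label{known}
Let $|G|\ge3$, $n=\exp(G)$, $r=\mathsf r(G)$, and let $Z$ be a subgroup of $G$.
\begin{enumerate}
\item $\sD^*(G)\le\sD(G)\le n(1+\log(|G|/n))\le|G|$, and $\sD(G)=\sD^*(G)$ if $r\le2$. Moreover, $\sD(G)\ge\sD(Z)+\sD(G/Z)-1$.
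\item A subset of $G$ is half-factorial if and only if all atoms over it have cross number $1$.
\item $[1,r-1]\subset\Delta^*(G)$, $n-2\in\Delta^*(G)$ if $n\ge3$, and $\max\Delta^*(G)=\max\{n-2,r-1\}$.
\item Any two partitions of a block into minimal blocks are joined by a chain of such partitions in which each step removes at most $|G/Z|$ blocks and inserts at most $|G/Z|$ blocks.
\item If $G=K\oplus C_n$, then $\sD(G)\le n+|K|^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1.--3., see \cite[Chapters 5 and 6]{GHK} and \cite[Theorem 1.1]{GZ}. Statement 4 follows from the bound $\sD(G/Z)$ for the catenary degree of the Krull monoid of blocks (\cite[Theorem 3.4.10]{GHK}).

For 5., put $\mu=\exp(K)$. Then $\mu G\cong C_{n/\mu}$ has index $\mu|K|$, so among any $|K|^3$ terms there are $\mu$ that are congruent modulo $\mu G$. Hence $n+|K|^3$ terms contain $n/\mu$ disjoint subsequences of length $\mu$ with sums in $\mu G$. Some of these together have sum zero.
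\end{proof}

A {\it sunflower} is a family of sets whose pairwise intersections are all equal. We use Rao's version \cite[Theorem 1]{Rao} of a theorem of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

\begin{proposition}\label{sun}
There is a constant $\alpha$ such that, for all $\mu,l\ge2$, every family of more than $(\alpha\mu\log(\mu l))^l$ sets of size $l$ contains a sunflower with $\mu$ members.
\end{proposition}

\noindent
{\bf Patterns.} Let $d\in\N$. A finite nonempty set $X\subset\R/d\Z$ is a {\it $d$-pattern} of $G$ if $\cL(G)$ contains sets of arbitrarily large cardinality whose images in $\R/d\Z$ are translates of $X$. If $\cL(G')\subset\cL(G)$, then every pattern of $G'$ is a pattern of $G$.

We call $X$ {\it coset-free} if it contains no coset of a nontrivial subgroup. A finite set $A$ with $|A+\{0,x\}|=|A|$ is a union of cosets of $\langle x\rangle$. Hence, if $X$ is coset-free,
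\begin{equation}\label{sumset}
\text{no translate of $X$ contains a sum of $|X|$ sets having at least two elements each.}
\end{equation}
The next lemma is a variant of the standard link between long sets of lengths and $\Delta^*(G)$ (compare \cite[Corollary 4.3.16]{GHK}).

\begin{lemma}\label{core}
Let $X$ be a coset-free $d$-pattern of $G$. Then there are $B\in\mathcal B(G)$ and a non-half-factorial set $G_0\subset G$ with $d\mid\min\Delta(G_0)$ such that, for every $C\in\mathcal B(G_0)$, the image of $\sL(BC)$ is a translate of $X$. In particular, $\cL(G')\subset\cL(G)$ implies $\Delta^*(G')\subset\Delta^\circ(G)$.
\end{lemma}

\begin{proof}
Choose $B_1,B_2,\ldots$ such that $|\sL(B_i)|\to\infty$ and the image of each $\sL(B_i)$ is a translate of $X$. We may assume that, for each $g$, the multiplicity $\mathsf v_g(B_i)$ is constant or strictly increasing in $i$. Let $G_0$ consist of the elements of the second kind, and put $B=B_1$.

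If $C\in\mathcal B(G_0)$, then $B\mid BC\mid B_i$ for some $i$. So the image of $\sL(BC)$ contains a translate of $X$ and is contained in one, and hence it is one. Since $\sL(B)+\sL(C)\subset\sL(BC)$ and $X$ is coset-free, $\sL(C)$ lies in one class modulo $d$. If $G_0$ were half-factorial, all but at most $|B|$ atoms in a factorization of $B_i$ would have cross number $1$. All lengths of $B_i$ would then be within $|B|\sD(G)$ of $\sk(B_i)$, contradicting $|\sL(B_i)|\to\infty$.

For the last claim, note that $\{0\}$ is a $d$-pattern of $G'$ for every $d\in\Delta^*(G')$.
\end{proof}

\section{Proof of Theorem \ref{main}.1}\label{s3}

Suppose that $m=\sD(G)\ge4$ and $\{2,m\}\subset\sL(B)$. Then $0\nmid B$ and $|B|\le2m$, so $B$ is a product of $m$ pairs. It follows that $B=U(-U)$ for an atom $U$ of length $m$. We begin with a lemma on such products.

\begin{lemma}\label{fibre}
Let $U$ be an atom over $G$ with $|U|=m=\sD(G)\ge4$. Put $L=\sL(U(-U))$ and $E=\{m-\ell\colon\ell\in L,\ 3\le\ell<m\}$.
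\begin{enumerate}
\item Let $g\in\supp(U)$. Every element of $G$ is the sum of a subsequence of $g^{-1}U$, and also the sum of a subsequence of $U$ containing $g$.
\item Every atom $W\mid U(-U)$ with $|W|\ge3$ has the form $P(-Q)$, where $PQ\mid U$, $\gcd(P,Q)=1$ and $\sigma(P)=\sigma(Q)$. We have $m+2-|W|\in L$, and $|W|=m$ implies $U(-U)=W(-W)$.
\item If three distinct subsequences $T_1,T_2,T_3$ of $U$ have the same sum, then
\[
a_1+a_2+a_3=2a\quad\text{for some }a_1,a_2,a_3,a\in E.
\]
If $T_1(-T_2)$ is an atom, we can take $a_1=|T_1T_2|-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $g^{-1}U$ is zero-sum free of maximal length, $\Sigma_0(g^{-1}U)=G$. Hence also $g+\Sigma_0(g^{-1}U)=G$.

2. Neither $U$ nor $W$ contains a pair. So, for $g\in\supp(U)$, the terms of $W$ in $\{g,-g\}$ are all equal, and there are at most $\mathsf v_g(U)$ of them. This gives $P$ and $Q$, and $U(-U)$ is the product of $W$, $-W$ and $m-|W|$ pairs.

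3. Read indices modulo $3$. Let $P_i$ and $Q_i$ arise from $T_i$ and $T_{i+1}$ by cancelling their greatest common divisor, and put $W_i=P_i(-Q_i)$. Then $P_iQ_i\mid U$, and $W_i$ is a nonempty zero-sum sequence containing no pair. Choose $\ell_i\in\sL(W_i)$ and put $a_i=|W_i|-2\ell_i>0$. Completing $W_i(-W_i)$ by pairs shows that $m-a_i\in L$.

Comparing multiplicities, we find that
\[
W_1W_2W_3=Y(-Y),\quad\text{where}\quad\mathsf v_g(Y)=\max_i\mathsf v_g(T_i)-\min_i\mathsf v_g(T_i).
\]
Since $Y\mid U$, completing by pairs gives a factorization of $U(-U)$ of length
\[
\ell_1+\ell_2+\ell_3+m-|Y|=m-\tfrac12(a_1+a_2+a_3).
\]
This length is at least $3$, whence $\frac12(a_1+a_2+a_3)\in E$. Finally, if $m-a_i=2$, then $W_i$ is an atom of length $m$, and the product of the other two $W_j$ divides the atom $-W_i$. This is impossible, so $a_i\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
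Let $G=C_{n_1}\oplus C_{n_2}$ with $1<n_1\mid n_2$, let $m=n_1+n_2-1$, and suppose that $\sD(G')=m$ and $\cL(G)\subset\cL(G')$. By Theorem A, we may assume that $n_1\ge3$ and $m\ge8$, and then $G'$ is isomorphic neither to $C_m$ nor to a group $C_2\oplus C_{2n}$. By \cite[Lemma 6.6.4]{GHK},
\[
L=\{2,n_1,n_2,m-1,m\}\in\cL(G).
\]
Hence $L=\sL(U(-U))$ for an atom $U$ of length $m$ over $G'$. We apply Lemma \ref{fibre}, with $E=\{1,n_1-1,n_2-1\}$.

\smallskip\noindent
CASE 1: $n_1\ge4$.

Suppose that $a_1+a_2+a_3=2a$ in $E$, and that exactly $j$ of the $a_i$ equal $1$. Then $a\ne1$, and $j\le2$ by parity. Reduction modulo $n_1$ gives $n_1\mid2j-1$, which is impossible. So every element of $G'$ is the sum of at most two subsequences of $U$.

Removing pairs from $U(-U)$ leaves a product of pairs. Hence a factorization of length $m-1$ cannot consist of pairs and one atom of length $4$, and so it contains an atom of length $3$. By Lemma \ref{fibre}.2, there is a subsequence $g_1g_2g_3$ of $U$ with $g_1+g_2=g_3$. The only subsequences with sum $g_3$ are $g_1g_2$ and $g_3$. By Lemma \ref{fibre}.1, we get $\supp(U)=\{g_1,g_2,g_3\}$ and $G'=\langle g_1,g_2\rangle$. Therefore $g_1\ne g_2$ and $G'\cong C_{m_1}\oplus C_{m_2}$, where $3\le m_1\mid m_2$ and $m_1+m_2=m+1$.

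The sequences $g_3^2$, $g_1g_2g_3$ and $g_1^2g_2^2$ have the same sum, so they do not all divide $U$. Thus $U=h_0h_1^uh_2^v$ with distinct $h_i$ and $1\le u\le v$. By Lemma \ref{fibre}.1, every element of $G'$ is the sum of exactly one subsequence of $h_1^uh_2^v$. So $(u+1)(v+1)=m_1m_2$ and $(u+1)+(v+1)=m_1+m_2$. It follows that $u=m_1-1$, $v=m_2-1$ and $\ord(h_2)=m_2$.

As $U$ is an atom, no proper nonempty subsequence of $h_0h_1^u$ has its sum in $\langle h_2\rangle$. Hence $h_0h_1^u(-h_2)$ is an atom of length $m_1+1$, and Lemma \ref{fibre}.2 gives $m_2\in L$. Since $n_1\le(m+1)/2\le m_2\le m-2$, we obtain $m_2=n_2$, and so $G'\cong G$.

\smallskip\noindent
CASE 2: $n_1=3$.

Put $n=n_2=m-2\ge6$. By Lemma \ref{fibre}.2, the atoms in a factorization of length $3$ have lengths in $\{2,3,4,m-1\}$. Their lengths add up to $2m\ge16$, so one of them has length $m-1$. Writing this atom as $P(-Q)$, we get $U=gPQ$ with $g=-2\sigma(P)\in2G'$.

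Assume that $g\nmid PQ$. By Lemma \ref{fibre}.1, there is a third subsequence with sum $\sigma(P)$. Hence $(n-1)+a_2+a_3=2a$ has a solution in $E=\{1,2,n-1\}$. This forces $a=n-1$ and $a_2+a_3=n-1\ge5$, which is impossible. Thus $g^2\mid U$.

By Lemma \ref{core} and Proposition \ref{known}.3, we have $\mathsf r(G')\ge n-1$ or $\exp(G')\ge n$. Recall that $\sD^*(G')\le n+2$. In the first case, $G'$ has the form $C_2^s$ or $C_2^s\oplus C_4$. Then $2g=0$, contradicting $g^2\mid U$. In the second case, either $G'\cong G$, or $n$ is even and $G'\cong C_2^2\oplus C_n$.

To exclude the last group, consider blocks with respect to $2G'\cong C_{n/2}$. From the block $g^{-2}U$ of length $n$, remove two congruent terms modulo $2G'$ as often as possible. The rest gives a subset of $G'/2G'\cong C_2^3$ of even size and sum zero. Its size is $0$, $4$ or $8$, and in the last case it splits into three zero-sum subsets. So $g^{-2}U$ is a product of at least $n/2-1$ nonempty blocks, and $U$ is a product of at least $n/2+1$. The sums of these blocks form an atom over $C_{n/2}$, a contradiction.
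\end{proof}

\section{Proof of Theorem \ref{main}.2}\label{s4}

We first restrict the minimal distances and the patterns of a group with a large cyclic subgroup. Then we show that the patterns of $K\oplus C_n$ detect $K$. In Subsections \ref{s41}--\ref{s43}, let $G=K\oplus C_n$, where $|K|\le k$ and $n$ is sufficiently large in terms of $k$.

\subsection{On large minimal distances}\label{s41}
This subsection adapts the study of $\Delta^*(C_n)$ through two-element sets and continued fractions, due to Chang, Chapman and Smith \cite{CCS} and to Plagne and Schmid \cite{PS}.

\begin{lemma}\label{two}
Every non-half-factorial set $G_0\subset G$ with $\min\Delta(G_0)\ge n^{2/5}$ has a non-half-factorial subset with two elements.
\end{lemma}

\begin{proof}
Put $\mu=\exp(K)$ and $d=\min\Delta(G_0)$. We claim that the integer relations among the elements $(\mu g)_{g\in G_0}$ of the cyclic group $\mu G$ are generated by those with at most two nonzero coefficients. Let $F$ be the finite abelian group presented by the latter. The map $F\to\mu G$ is injective on the subgroup spanned by any two generators, so these subgroups are cyclic. Hence each Sylow subgroup of $F$ lies in the span of a single generator, and the map is injective, as claimed.

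Let $A$ be an atom over $G_0$. By the claim, the exponent vector of $A^\mu$ is an integer combination of relations involving at most two elements of $G_0$. Each of these is a difference of two nonnegative such relations. Thus $A^\mu B_1=B_2$, where $B_1$ and $B_2$ are products of atoms whose supports have at most two elements.

If the lemma fails, these atoms have cross number $1$. Comparing lengths and cross numbers gives $\mu(\sk(A)-1)\in d\Z$. For each $o\mid n$, the terms of $A$ of order $o$ lie in a subgroup of order at most $ko$, so there are at most $ko$ of them. Hence $|\mu(\sk(A)-1)|\le k^2\tau(n)<d$, and $\sk(A)=1$. So $G_0$ is half-factorial, a contradiction.
\end{proof}

Let $\{g_1,g_2\}$ be non-half-factorial with $d\mid\min\Delta(\{g_1,g_2\})$. Put $o_i=\ord(g_i)$ and $Z=\langle g_1,g_2\rangle$. We identify $g_1^xg_2^y$ with $(x,y)$ and extend $\sigma$ to $\Z^2$. Its kernel $\Lambda$ has index $|Z|$. Order the atoms over $\{g_1,g_2\}$ by slope as $A_0=(o_1,0),A_1,\ldots,A_w=(0,o_2)$. By the classical description of the Hilbert basis of a plane cone (\cite[Section 2.6]{Fu}),
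\[
\det(A_i,A_{i+1})=|Z|\quad\text{and}\quad A_{i-1}+A_{i+1}=\beta_iA_i\ \text{ with integers }\beta_i\ge2.
\]
The second equation shows that $d\mid\beta_i-2$. Call $A_i$ a {\it corner} if $\beta_i>2$. There is a corner, since otherwise all atoms would lie on the line $\sk=1$. Let $b_1,\ldots,b_u\in d\N$ be the values of $\beta_i-2$ at the corners. The corners cut the path $A_0,\ldots,A_w$ into segments, say of $a_0,\ldots,a_u\ge1$ steps.

The numbers $y_i=\det(A_0,A_i)/|Z|$ satisfy $y_0=0$, $y_1=1$ and $y_{i+1}-y_i=y_i-y_{i-1}+(\beta_i-2)y_i$. Hence $N=y_w$ is a polynomial in the $a_i$ and $b_i$ that depends only on $u$, has nonnegative integer coefficients, and contains the product of all variables as a monomial. Moreover, $N=|\langle g_1\rangle\cap\langle g_2\rangle|$. Thus
\begin{equation}\label{cont}
N\mid n,\qquad d^u\le n,\qquad\text{and}\qquad N=a_0a_1b_1+a_0+a_1\ \text{ if }u=1.
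\end{equation}

\begin{proposition}\label{dist}~
\begin{enumerate}
\item $[1,2n^{2/5}]\not\subset\Delta^\circ(G)$.
\item If $G_0\subset G$ is non-half-factorial and $d>n/2$ divides $\min\Delta(G_0)$, then $d=n-2$ and $\{g,-g\}\subset G_0$ for some $g$ of order $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We count the $d\in\Delta^\circ(G)$ with $d\ge n^{2/5}$. By Lemma \ref{two} and \eqref{cont}, each of them arises from a two-element set with $u\le2$.

If $u=1$, we may assume that $a_0\le a_1$. Then $a_0\le n^{3/10}$, $N\mid n$ and $a_1\mid N-a_0$. These three numbers determine $b_1$, and $d\mid b_1$. This leaves at most $n^{3/10+o(1)}$ values of $d$.

If $u=2$, the five positive integers $a_0,a_1,a_2,b_1/d,b_2/d$ have product at most $n^{1/5}$. When they are fixed, $N$ is strictly increasing in $d$. This leaves at most $n^{1/5+o(1)}$ values. The total is $o(n^{2/5})$.

2. For the subset given by Lemma \ref{two}, the conditions \eqref{cont} force $u=a_0=a_1=1$, $b_1=d$ and $N=d+2=n$. Hence $o_1=o_2=n$ and $nA_1=A_0+A_2=(n,n)$, so $g_1+g_2=0$.
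\end{proof}

\subsection{On residues of lengths}\label{s42}
We keep the above notation and assume that $u=1$. Nothing in this subsection depends on the special form of $G$. Let $V=(c_1,c_2)$ be the corner, and put $b=b_1$, $E_1=(A_0-V)/a_0$ and $E_2=(A_w-V)/a_1$. Then $(E_1,V)$ is a basis of $\Lambda$, and $E_1+E_2=bV$. The first coordinate of this equation, together with $\det(E_1,V)=|Z|$, gives
\begin{equation}\label{size}
\frac{|Z|}{c_1c_2}=\frac{o_1}{a_0c_1}=b+\frac1{a_0}+\frac1{a_1}.
\end{equation}
For $i\in[1,2]$, let $\phi_i$ be the linear form with $\phi_i(V)=1$ and $\phi_i(E_i)=0$. Both forms take values in $1+b\N_0$ on all the atoms $A_j$. In particular, they are nonnegative on $\N_0^2$. The form $\delta=\phi_1-\phi_2$ satisfies $\delta(V)=0$ and $\delta(E_1)=-b$. Hence
\begin{equation}\label{delta}
\delta(x,y)=\frac{bc_1c_2}{|Z|}\Big(\frac y{c_2}-\frac x{c_1}\Big),
\end{equation}
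and $\psi(\sigma(p))=\delta(p)+d\Z$ defines a homomorphism $\psi\colon Z\to\R/d\Z$. For a block $T$ with respect to $Z$, we define
\[
R(T)=\{\ell-\phi_1(p)+d\Z\colon p\in\N_0^2,\ \sigma(Tp)=0,\ \ell\in\sL(Tp)\}.
\]
The basic example is $(g_1,g_2)=(g,-g)$ with $\ord(g)=o \ge 3$ and $d=o-2$. There we have
\begin{equation}\label{basic}
\phi_1(x,y)=\frac{x+(o-1)y}{o}\qquad\text{and}\qquad\psi(yg)=-\frac{yd}{o}+d\Z,
\end{equation}
so that $\phi_1$ is the usual $g$-norm. Two subsets of $\R/d\Z$ are called {\it $c$-close} if each point of either set is within distance $c$ of the other set.

\begin{lemma}\label{res}
Let $T$ and $T'$ be blocks.
\begin{enumerate}
\item $R(T)$ lies in a coset of $\Z/d\Z$ and is a $d$-pattern of $G$. We have $R(T)+R(T')\subset R(TT')$, and $R(Tp)$ is a translate of $R(T)$ for all $p\in\N_0^2$.
\item Each element of $R(T)$ has the form $\sum_i(1-\phi_1(p_i))$, where $T=\prod_iT_i$, the $T_i$ are nonempty, and the $T_ip_i$ are atoms. The $i$th summand is within distance $1$ of $0$ or of $\psi(\sigma(T_i))$.
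\item If $T$ is minimal, then $R(T)$ is $1$-close to $\{0,\psi(\sigma(T))\}$. In general, $R(T)$ is $|T|$-close to $\psi(\Sigma_0(T)\cap Z)$.
\item If $X$, $B$, $G_0$ are as in Lemma \ref{core} and $g_1,g_2\in G_0$, then $R(B)$ is a translate of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that all lengths of $p\in\Lambda\cap\N_0^2$ are congruent to $\phi_1(p)$ modulo $d$.

1. The first claim holds as $\phi_1(\Lambda)\subset\Z$. The image of $\sL(Tp)-\phi_1(p)$ can only grow when $p$ is multiplied by a zero-sum sequence. So it equals $R(T)$ when both coordinates of $p$ are large, and then $|\sL(Tp)|$ is large as well. The inclusion is clear. Finally, $R(Tp)-\phi_1(p)\subset R(T)$ and $R(T)+R(p)\subset R(Tp)$.

2. The atoms containing no term of $T$ contribute $0$ modulo $d$, which gives the representation. Each $p_i$ is zero-sum free, so it is not divisible by $A_0$, $V$ or $A_w$. Hence $p_i\le A_0+V$ or $p_i\le A_w+V$ coordinatewise. In the first case $0\le\phi_1(p_i)\le2$. In the second case $0\le\phi_2(p_i)\le2$, and $1-\phi_1(p_i)=1-\phi_2(p_i)+\psi(\sigma(T_i))$ in $\R/d\Z$.

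3. Let $T$ be minimal and $i\in[1,2]$. Reducing modulo $A_0$ and $V$, or modulo $A_w$ and $V$, we find $p\in\N_0^2$ with $\sigma(Tp)=0$ and $\phi_i(p)\le2$. We may take $p$ zero-sum free, and then $Tp$ is an atom. Together with 2., this proves the first claim. For the second claim, one direction follows from 2. For the other, partition a given sub-block of $T$ and its complement into minimal blocks, and use the first claim and 1.

4. For $p\in\Lambda\cap\N_0^2$, the image of $\sL(Bp)-\phi_1(p)$ contains the image of $\sL(B)$ and has the same cardinality.
\end{proof}

\subsection{On asymmetric patterns}\label{s43}
For $j\in\N$ with $9j\le d$, put $X_j=\{0,j,2j,4j\}\subset\R/d\Z$. This set lies in an arc of length less than $d/2$, so it is coset-free. It is not symmetric, since a reflection preserving it would exchange $0$ and $4j$ and thus map $j$ to $3j$.

\begin{lemma}\label{asym}
Let $G'=K'\oplus C_{n'}$ be any finite abelian group. If $9j\le n'-2$ and $6j<\sD^*(K')$, then $X_j$ is an $(n'-2)$-pattern of $G'$.
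\end{lemma}

\begin{proof}
Let $g$ generate $C_{n'}$ and let $(e_i)$ be a basis of $K'$ corresponding to its invariant factors. Choose $P=\prod e_i^{v_i}$ with $v_i\le\ord(e_i)/2$ and $|P|=3j$. Put $x=j+1$, $h=\sigma(P)+xg$ and $T=P(-P)h(-h)$. We compute $R(T)$ with respect to $(g,-g)$.

The only atoms dividing $P(-P)$ are pairs. So the factorizations containing the pair $h(-h)$ give the residue $3j+1$. In any other factorization, $h$ and $-h$ lie in different atoms. A zero-sum free subsequence of $P(-P)$ with sum $\pm\sigma(P)$ has length $3j$, so these two atoms use up $T$. The first is completed by $g^{n'-x}$ or $(-g)^x$, and the second by $g^x$ or $(-g)^{n'-x}$. All four combinations occur. By \eqref{basic}, they give the residues $1$, $x$ and $2-x$. Thus $R(T)=(1-j)+X_j$, and Lemma \ref{res}.1 applies.
\end{proof}

\begin{proposition}\label{sym}
Let $d>\sqrt n$ and $9j\le d$. If $X_j$ is a $d$-pattern of $G$, then $j\le100|G|/d$.
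\end{proposition}

\begin{proof}
Put $Q=|G|/d$ and assume that $j>100Q$. By Lemmas \ref{core} and \ref{two} and by \eqref{cont}, we are in the setting of Subsection \ref{s42}, and there is $B$ for which $R(B)$ is a translate of $X_j$. For each block $T\mid B$, the set $R(T)$ lies in a translate of $X_j$, so its distinct elements have distance at least $j$. Put $e=b/d\in\N$. By \eqref{size}, we have $ec_1c_2\le Q$ and $|G/Z|\le Q$. We need the following assertion.

\begin{enumerate}
\item[{\bf A.}] Let $T\mid B$ be a nonempty block that is not minimal, let $Tp$ be an atom, and let $\rho=1-\phi_1(p)+d\Z$. Then $\rho\in R(T')+R(T'')$ for some nonempty blocks with $T=T'T''$.
\end{enumerate}

{\it Proof of \,{\bf A}.} Since $R(T')+R(T'')\subset R(T)$, it suffices to find an element of such a sum at distance less than $j$ from $\rho$. Write $T=T_1\cdot\ldots\cdot T_v$ with minimal blocks $T_i$. By Lemma \ref{res}, $\sum_iR(T_i)$ has an element within distance $v+1$ of $\rho$. This suffices if $v\le e+3$.

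Let $v\ge e+4$. By \eqref{sumset}, at most three of the sets $R(T_i)$ have more than one element. We may thus assume that $R(T_1),\ldots,R(T_e)$ are singletons. For $i\in[1,e]$, Lemma \ref{res}.3 shows that $\psi(\sigma(T_i))$ is within distance $2$ of $0$. So $\sigma(T_i)=\sigma(p_i)$, where $p_i\in\Z^2$ and $|\delta(p_i)-dt_i|\le2$ for some $t_i\in\Z$. Choose a nonempty set $I\subset[1,e]$ with $e\mid\sum_{i\in I}t_i$, and put $T'=\prod_{i\in I}T_i$ and $T''=TT'^{-1}$.

Adding a multiple of $E_1$ to $\sum_{i\in I}p_i$, we obtain $p'=(x,y)$ with $\sigma(p')=\sigma(T')$ and $|\delta(p')|\le2e$. Adding a multiple of $V$, we also achieve $0\le\min\{x/c_1,y/c_2\}<1$. By \eqref{size} and \eqref{delta}, we have $|x/c_1-y/c_2|\le6e$. Hence $p'\le7eV$, and so $|p'|\le14Q$ and $\phi_1(p')\le7Q$.

Since $T''p$ is zero-sum free, all lengths of the zero-sum sequence $T''pp'$ lie in $[1,|p'|]$. Thus $R(T'')$ has an element within distance $21Q$ of $\rho$. As $R(T')$ has an element within distance $e\le Q$ of $0$, assertion {\bf A} follows.

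\smallskip
By Lemma \ref{res}.2, assertion {\bf A} and induction on the length of a block, we get
\[
R(B)=\bigcup_\pi R_\pi,\qquad R_\pi=\sum_{T\in\pi}R(T),
\]
where $\pi$ runs over the partitions of $B$ into minimal blocks. For a minimal block $T\mid B$, Lemma \ref{res}.3 and $j>2$ show that $R(T)=\{\rho_T,\rho_T'\}$, where $\rho_T$ is within distance $1$ of $0$ and $\rho'_T$ is within distance $1$ of $\psi(\sigma(T))$. These two elements may coincide. Put $c(\pi)=\sum_{T\in\pi}(\rho_T+\rho_T')$. Then $R_\pi=c(\pi)-R_\pi$.

As $\psi$ is additive, a step as in Proposition \ref{known}.4 changes $c(\pi)$ by at most $4Q$. But $c(\pi)$ lies in $R(B)+R(B)$, whose distinct elements have distance at least $j$ because $9j\le d$. So $c(\pi)$ does not depend on $\pi$. Hence $R(B)$ is symmetric, a contradiction.
\end{proof}

\subsection{On groups with the same exponent}\label{s44}
Let $K$ and $K'$ be finite abelian groups, and let $w$ be a multiple of $|K|$ that is sufficiently large in terms of $|K|$ and $|K'|$. Let $h_1,\ldots,h_s$ list every element of $K$ exactly $w$ times. Then $\sum h_i=0$. We put
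\[
Y=\Big\{x\in\{0,1\}^s\colon\sum_{i=1}^sx_ih_i=0\Big\}.
\]

\begin{lemma}\label{cube}
If $S$ is a sequence over $K'\oplus\Q^s$ for which $\Sigma_0(S)\cap\Q^s$ is a translate of $Y$, then $K$ is isomorphic to a subgroup of $K'$.
\end{lemma}

\begin{proof}
The translate contains $0$, so it is $Y-y$ with $y\in Y$. We change the signs of the coordinates $i$ with $y_i=1$. Then
\begin{equation}\label{Y}
\Sigma_0(S)\cap\Q^s=\Big\{x\in\{0,1\}^s\colon\sum x_ih_i'=0\Big\},\quad\text{where }h_i'=\pm h_i.
\end{equation}
Sort the terms of $S$ into classes according to their components in $K'$. Put $e=2|K'|$, and call a class large if it has more than $2e$ terms.

Fix a large class and a coordinate of $\Q^s$. In this coordinate, the sum of any $e$ or $2e$ terms of the class is $0$ or $1$. Exchanging one term shows that any two values differ by $0$ or $\pm1$. Exchanging two terms then shows that all values but at most one are equal, say to $\zeta$. Since $e\zeta,2e\zeta\in\{0,1\}$, we have $\zeta=0$, and an exceptional value equals $1$. Two large classes cannot both have the value $1$ in this coordinate, since $e$ suitable terms from each would have sum $2$. So the terms in large classes have their second components in $\{0,1\}^s$, with pairwise disjoint supports.

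Suppose that $t$ of these vectors are nonzero. At most $c=2e|K'|$ terms lie outside the large classes, so $|Y|\le2^{t+c}$. Reserving one index for each element of $K$ shows that $|Y|\ge2^{s-|K|}$. Thus $t\ge s-c-|K|$, and at least $2t-s$ of the vectors are unit vectors. So, for all but at most $2(c+|K|)$ indices $i$, the sequence $S$ has a term $(f_i,\varepsilon_i)$, where $\varepsilon_i$ is the $i$th unit vector.

Let $F\subset K'\oplus K$ be generated by the elements that equal $(f_i,h_i')$ for at least $|K||K'|$ such indices. Since $w$ is large, $F$ projects onto $K$. Every element of $F$ has the form $\sum_{i\in I}(f_i,h_i')$, and by \eqref{Y} its second component vanishes if the first does. So $F$ embeds in $K'$. As $K$ is a quotient of $F$, it embeds in $K'$ too.
\end{proof}

\begin{proposition}\label{emb}
If $\cL(K\oplus C_n)\subset\cL(K'\oplus C_n)$ for infinitely many common multiples $n$ of $\exp(K)$ and $\exp(K')$, then $K$ is isomorphic to a subgroup of $K'$.
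\end{proposition}

\begin{proof}
We let $n\to\infty$ and pass to subsequences whenever needed. Bounded means bounded independently of $n$. Put $d=n-2$ and $\T=\R/\Z$, and fix an injective homomorphism $\xi\colon\Z^s\to\T$.

Let $g_0$ generate $C_n$, and choose integers $y_i=y_i(n)$ with $-y_i/n\to\xi(\varepsilon_i)$ in $\T$. Put $X=R\big(\prod_{i=1}^s(h_i+y_ig_0)\big)$, taken with respect to $(g_0,-g_0)$. By Lemma \ref{res} and \eqref{basic}, $X$ is a $d$-pattern of $K\oplus C_n$, its cardinality is bounded, and $X/d\to\xi(Y)$ in the Hausdorff metric. No two distinct elements of $\xi(Y)$ differ by a torsion element, so $X$ is coset-free for large $n$.

Now $X$ is also a $d$-pattern of $G'=K'\oplus C_n$. By Lemma \ref{core}, Proposition \ref{dist}.2 and Lemma \ref{res}, there are $g\in G'$ of order $n$ and a block $S$ with respect to $Z=\langle g\rangle$ such that $R(S)$, taken with respect to $(g,-g)$, is a translate of $X$. By Lemma \ref{res}.1, we may assume that $\pm g\notin\supp(S)$. We write $G'=K'\oplus\langle g\rangle$ and embed this group in $K'\oplus\T$ by $g\mapsto-1/n$. Then $\psi/d$ is the inclusion of $Z=G'\cap\T$ in $\T$.

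\begin{enumerate}
\item[{\bf A.}] We have $S=S_0S_1$, where $|S_1|$ is bounded, $F_0=\supp(S_0)$ is independent of $n$ and half-factorial, all multiplicities in $S_0$ tend to infinity, and $F=\langle F_0\rangle$ satisfies $F\cap Z=\{0\}$.
\end{enumerate}

{\it Proof of \,{\bf A}.} Let $T$ be a minimal block with sum $yg$, where $y\in[2,n-2]$. The residues of the atoms $Tg^{n-y}$ and $T(-g)^y$ differ by $y-1$, so $|R(T)|\ge2$. By \eqref{sumset}, a maximal family of disjoint such blocks in $S$ has fewer than $|X|$ members, each of length at most $|K'|$. Let $S_1$ be their product and $S_0=SS_1^{-1}$. Then all minimal blocks in $S_0$ have their sums in $\{0,\pm g\}$.

Consider a coset of $Z$, of order $o$ in $G'/Z$, that contains more than $|K'|$ terms of $S_0$. Any $o$ of these terms form a minimal block. Exchanging one term shows that any two of them differ by an element of $\{0,\pm g,\pm2g\}$. Hence $|\supp(S_0)|$ is bounded. After moving boundedly many terms to $S_1$, we may assume that all multiplicities in $S_0$ tend to infinity.

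If $h\in F_0$ has order $o$ modulo $Z$, then $oh\in\{0,\pm g\}$. We cannot have $oh=\pm g$: for $o=1$ this was excluded, and for $o>1$ the element $oh$ has order at most $n/o$. So $|K'|h=0$. There are only finitely many such elements in $K'\oplus\T$, and we may fix $F_0$. For large $n$ we have $\pm g\notin F$, so all blocks in $S_0$ have sum zero. Since $\Sigma_0(S_0)=F$, we get $F\cap Z=\{0\}$. Finally, if some fixed $C\in\mathcal B(F_0)$ had two lengths, then for large $n$ we would have $|R(C)|\ge2$ and $C^{|X|}\mid S_0$, contradicting \eqref{sumset}. This proves {\bf A}.

\smallskip
Write $S_0=S_2C$, where $\sigma(C)=0$, $|S_2|$ is bounded and $\Sigma_0(S_2)=F$. Then $\Sigma_0(S)=\Sigma_0(S_1S_2)$. We claim that $R(S)$ is $O(1)$-close to
\[
\sk(C)+\psi(\Sigma_0(S_1S_2)\cap Z).
\]
One direction follows from $\sk(C)+R(S_1S_2)\subset R(S)$ and Lemma \ref{res}.3. For the other, represent an element of $R(S)$ as in Lemma \ref{res}.2. If $T_i$ has no term of $S_1$, then $\sigma(T_i)=0$. So $T_i$ is an atom over $F_0$, $p_i$ is empty, and the summand is $1=\sk(T_i)$. There are at most $|S_1|$ other $T_i$, and each has fewer than $|F|$ terms of $S_0$. Thus the summands of the first kind add up to $\sk(C)+O(1)$. The others add up to $\psi(z)+O(1)$ for some $z\in\Sigma_0(S)\cap Z$. This proves the claim.

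By compactness, we may assume that $S_1S_2$ converges termwise to a sequence $\overline S$ over $K'\oplus\T$, and that the translations involved converge after division by $d$. Then $\Sigma_0(\overline S)\cap\T$ is a translate of $\xi(Y)$. Since $\Q^s$ is divisible, $\xi^{-1}$ extends to a homomorphism $\T\to\Q^s$. We apply it to the second components of the terms of $\overline S$, and conclude by Lemma \ref{cube}.
\end{proof}

\subsection{Proof of Theorem \ref{main}.2}
An embedding of groups gives an inclusion of their systems. Assume that the converse fails for some $k$ and arbitrarily large exponents. Then there are a fixed group $K$ and a sequence of pairs $G=K\oplus C_n$ and $G'=K'\oplus C_{n'}$, with $n\to\infty$, such that $\sD(G')\ge2n/3$ and $\cL(G')\subset\cL(G)$, but $G'$ does not embed in $G$. Put $q=n/n'$.

By Lemma \ref{core}, we have $\Delta^*(G')\subset\Delta^\circ(G)$. Propositions \ref{known}.3 and \ref{dist} give $\mathsf r(G')\le2n^{2/5}+1$ and $n'\le n$. By Proposition \ref{known}.1, $2n/3\le n'(1+\mathsf r(G')\log n)$. Hence, for large $n$,
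\[
1\le q\le n^{0.41}\qquad\text{and}\qquad n'\ge n^{0.59}.
\]
Put $d=n'-2$ and $j=\lfloor100|G|/d\rfloor+1\le201kq$. Then $d>\sqrt n$ and $9j\le d$. By Proposition \ref{sym}, $X_j$ is not a $d$-pattern of $G$, and hence not of $G'$. So Lemma \ref{asym} yields
\begin{equation}\label{Kbound}
\sD^*(K')\le6j\le cq,\quad\text{where }c=1206k.
\end{equation}

We show that $q$ is bounded. Otherwise we may assume that $q\to\infty$. Put $\mu=\exp(K')$ and $l=\lfloor q/4\rfloor$. Then $2\le\mu\le cq$ and $|G'/\mu G'|=\mu|K'|\le4^{cq}\le4^{5cl}$. A set of at least $n/3$ terms has at least $(n/(3l))^l\ge n'^{\,l}$ subsets of size $l$. At least $(4^{-5c}n')^l$ of them have the same sum modulo $\mu G'$. Since $\mu\log(\mu l)=o(n')$, Proposition \ref{sun} gives a sunflower with $\mu$ members among these. Deleting their common part leaves $\mu$ disjoint nonempty sets with congruent sums. Their union has at most $\mu l$ terms, and its sum lies in $\mu G'$.

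Take a zero-sum free sequence over $G'$ of length at least $2n/3-1$. We can remove such a union from it $n'/\mu$ times in succession, because this uses at most $n'l\le n/4$ terms in all. As $\mu G'\cong C_{n'/\mu}$, some of these unions together have sum zero, a contradiction.

Thus $q$ is bounded, and by \eqref{Kbound} we may assume that $K'$ is fixed. Proposition \ref{known}.5 gives $n'\ge2n/3-|K'|^3$. So $n'-2>n/2$, and Proposition \ref{dist}.2 shows that $n'=n$. By Proposition \ref{emb}, with the roles of the two groups exchanged, $K'$ embeds in $K$. Hence $G'$ embeds in $G$, a contradiction.\qed

\section{Proof of Theorem \ref{main}.3 and of Corollary \ref{cor}}\label{s5}

One more lemma is needed, in order to exclude groups of large rank.

\begin{lemma}\label{rank}
Let $c\in\N$ and let $n$ be sufficiently large in terms of $c$. If $\mathsf r(G')\ge n-1$ and $\sD(G')\le n+c$, then the cardinality of every $L\in\cL(G')$ with $\{2,n\}\subset L$ is bounded in terms of $c$.
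\end{lemma}

\begin{proof}
Since $\sD^*(G')\le n+c$, at least $n-1-c$ invariant factors of $G'$ equal $2$. Let $L=\sL(U_1U_2)$ with atoms $U_1,U_2$. Then $2n\le|U_1U_2|\le2n+2c$ and $|U_i|\ge n-c\ge3$. A factorization of length $n$ contains at least $n-2c$ pairs, each with one term from $U_1$ and one from $U_2$. So there is a zero-sum free sequence $P$ of length $n-2c-1$ with $P(-P)\mid U_1U_2$.

Let $F=\langle\supp(P)\rangle$. Then $\sD(F)\ge n-2c$, and Proposition \ref{known}.1 gives $\mathsf r(G'/F)\le3c$. Hence the image of $F$ in the vector space $G'/2G'$ has dimension at least $n-1-4c$. Choose $P_0\mid P$ of this length whose terms are linearly independent modulo $2G'$. Then $U_1U_2=P_0(-P_0)T$ with $|T|\le10c+2$.

Consider any factorization of $U_1U_2$. By independence, an atom containing no term of $T$ is a pair. An atom containing a nonempty part $T'$ of $T$ contains no pair from $P_0(-P_0)$. So its length is determined by $|T'|$ and by the coordinates of $\sigma(T')+2G'$ with respect to the terms of $P_0$. Hence the length of the factorization is determined by the partition that it induces on $T$. The number of these partitions is bounded in terms of $c$.
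\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.3]
Assume that the statement fails for some $k$ and arbitrarily large exponents. Then there are a fixed group $K\ne\{0\}$ and a sequence of pairs $G=K\oplus C_n$ and $G'$, with $n\to\infty$, such that $\sD(G')\le\sD(G)+k$ and $\cL(G)\subset\cL(G')$, but $G$ does not embed in $G'$. By Proposition \ref{known}.5, we have $\sD(G')\le n+c$ with $c=k+k^3$. By Lemma \ref{core} and Proposition \ref{known}.3, we may assume that one of the following cases holds throughout.

\smallskip\noindent
CASE 1: $G'=K'\oplus C_{n'}$ with $n'\ge n$.

Here $n'\le n+c$ and $\sD^*(K')\le c+1$, so we may fix $K'$. Proposition \ref{dist}.2, applied to $G'$ and $d=n-2$, gives $n'=n$. By Proposition \ref{emb}, $G$ embeds in $G'$, a contradiction.

\smallskip\noindent
CASE 2: $\mathsf r(G')\ge n-1$.

Let $g$ generate $C_n$, let $h\in K$ have prime order $p$, and put $v=\lfloor n/(2p)\rfloor$. Then $U=g^{n-pv}(g+h)^{pv}$ and $W=(g+h)^p(-g)^p$ are atoms. For $i\in[0,v]$, the sequence $U(-U)$ is the product of $W^i(-W)^i$ and $n-2pi$ pairs. Thus $\sL(U(-U))$ contains $2$ and the $v+1$ numbers $n-2i(p-1)$. Since $v\to\infty$, this contradicts Lemma \ref{rank}.
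\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
1. A proper subgroup has a smaller Davenport constant, by Proposition \ref{known}.1. So the claim follows from Statements 2 and 3 of Theorem \ref{main} for non-cyclic groups, and from Theorem A.1 for cyclic groups.

2. For given $K$, there are at most $x/(|K|\exp(K))$ groups $K\oplus C_n$ of order at most $x$. Let $P(i)$ be the number of partitions of $i$. Summing over all isomorphism classes of $K$, we have
\[
\sum_K\frac1{|K|\exp(K)}\le\prod_{p\text{ prime}}\Big(1+\sum_{i\ge1}\frac{P(i)}{p^{i+1}}\Big)<\infty.
\]
Hence, given $\epsilon>0$, there is $k$ such that at most $\epsilon x$ groups $G$ of order at most $x$ satisfy $|G|>k\exp(G)$. There are at least $\lfloor x\rfloor$ groups of order at most $x$ in all, so the claim follows from 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

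\bibitem{CCS} S.~Chang, S.T.~Chapman, and W.W.~Smith, \emph{On minimum delta set values in block monoids over cyclic groups}, Ramanujan J. \textbf{14} (2007), 155--171.

\bibitem{Fu} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GS19} A.~Geroldinger and W.A.~Schmid, \emph{A characterization of class groups via sets of lengths}, arXiv:1503.04679.

\bibitem{GS} A.~Geroldinger and W.A.~Schmid, \emph{On the incomparability of systems of sets of lengths}, arXiv:2005.03316.

\bibitem{GSZ} A.~Geroldinger, W.A.~Schmid, and Q.~Zhong, \emph{Systems of sets of lengths: transfer Krull monoids versus weakly Krull monoids}, arXiv:1606.05063.

\bibitem{GZ} A.~Geroldinger and Q.~Zhong, \emph{The set of minimal distances in Krull monoids}, arXiv:1404.2873.

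\bibitem{PS} A.~Plagne and W.A.~Schmid, \emph{On congruence half-factorial Krull monoids with cyclic class group}, arXiv:1709.00859.

\bibitem{Rao} A.~Rao, \emph{Coding for sunflowers}, arXiv:1909.04774.

\bibitem{Zh} Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
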